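\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\bph}{\bm{\varphi}}\newcommand{\bmu}{\bm{\mu}}
\newcommand{\by}{\bm{y}}\newcommand{\bz}{\bm{z}}
\newcommand{\bc}{\bm{c}}\newcommand{\mm}{\bm{m}}
\newcommand{\bet}{\bm{\eta}}\newcommand{\bze}{\bm{\zeta}}
\newcommand{\bu}{\mathbf{u}}\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}\newcommand{\bn}{\mathbf{n}}
\newcommand{\bj}{\mathbf{j}}\newcommand{\bk}{\mathbf{k}}
\newcommand{\bg}{\mathbf{g}}\newcommand{\bN}{\mathbf{N}}
\newcommand{\V}{\mathbf{V}}\newcommand{\Y}{\mathbf{Y}}
\newcommand{\cL}{\mathcal{L}}\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}\newcommand{\cK}{\mathcal{K}}
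\newcommand{\cZ}{\mathcal{Z}}\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}\newcommand{\fS}{\mathfrak{S}}
\newcommand{\D}{\mathbb{D}}\newcommand{\wt}{\widetilde}
\newcommand{\pt}{\partial_t}\newcommand{\pn}{\partial_{\mathbf n}}
\newcommand{\iO}{\int_\Omega}\newcommand{\iG}{\int_\Gamma}
\newcommand{\nG}{\nabla_\Gamma}\newcommand{\dv}{\operatorname{div}}
\allowdisplaybreaks

\begin{document}

\title{Global Well-posedness of the Voigt Regularization of a Diffuse Interface Model with Bulk-surface Interaction\\ for All Coupling Parameters and Densities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the Abels--Garcke--Gr\"un model with a Voigt stress, singular potentials, generalized Navier slip and dynamic boundary conditions in two and three dimensions. Two parameters $K,L\in[0,\infty]$ couple the bulk to the surface. Knopf, Lv and Wu recently proved that quasi-strong solutions exist if $K>0$, assuming equal densities when $L=0$. We prove existence, uniqueness and Lipschitz dependence on the data for all $K$ and $L$, all densities and all data of finite energy. The surface potential need not dominate the bulk potential, and the surface flow need not be inextensible. Solutions are quasi-strong for positive times, and up to $t=0$ exactly for compatible data. Only one of these regularity bounds, and only when $K=0$, needs a further condition on the potentials. The logarithmic bulk potential satisfies it.

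\medskip\noindent\textit{Keywords}: Navier--Stokes--Voigt system, Cahn--Hilliard equation, dynamic boundary condition, unmatched densities, uniqueness, quasi-strong solution.

\smallskip\noindent\textit{MSC 2020}: 35A01, 35A02, 35K55, 35Q35, 76D05.
\end{abstract}

\tableofcontents

\section{Introduction}

Diffuse interface models represent two immiscible fluids by a phase field that changes continuously across a thin layer. For incompressible fluids of different densities, a standard model is that of Abels, Garcke and Gr\"un \cite{AGG}. We consider it with a Voigt term in the stress. In a bounded domain $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, with smooth boundary $\Gamma$ and outer normal $\bn$, the equations are
\begin{subequations}\label{bulk}
\begin{align}
&\pt(\rho(\varphi)\bv)+\dv\big(\bv\otimes(\rho(\varphi)\bv+\mathbf J)\big)-\dv\mathbf T+\nabla p=\mu\nabla\varphi,\qquad \dv\bv=0,\label{bulk-v}\\
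&\pt\varphi+\bv\cdot\nabla\varphi=\Delta\mu,\qquad \mu=-\Delta\varphi+F'(\varphi).\label{bulk-phi}
\end{align}
\end{subequations}
Here $\bv$ is the velocity, $p$ the pressure, $\varphi\in[-1,1]$ the phase field and $\mu$ the chemical potential. With densities $\rho_1,\rho_2>0$, a Voigt parameter $\alpha>0$ and the symmetric gradient $\D$, we set
\[
\rho'=\tfrac{\rho_1-\rho_2}2,\quad \rho(\varphi)=\rho'\varphi+\tfrac{\rho_1+\rho_2}2,\quad \mathbf J=-\rho'\nabla\mu,\quad \mathbf T=2\nu(\varphi)\D\bv+2\alpha\D\pt\bv .
\]
The potential $F$ is singular at $\pm1$, the main example being the logarithmic Flory--Huggins potential.

The wall carries its own phase field $\psi$, chemical potential $\theta$ and potential $G$. On $\Gamma$ we impose
\begin{subequations}\label{bd}
\begin{align}
&\bv\cdot\bn=0,\qquad [\mathbf T\bn]_\tau+\beta(\psi)\bv+\nG q=-\psi\nG\theta+\tfrac12(\mathbf J\cdot\bn)\bv,\label{bd-v}\\
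&\pt\psi+\dv_\Gamma(\psi\bv)=\Delta_\Gamma\theta-\pn\mu,\qquad \theta=-\Delta_\Gamma\psi+\pn\varphi+G'(\psi),\label{bd-psi}\\
&K\pn\varphi=\psi-\varphi,\qquad L\pn\mu=\theta-\mu .\label{bd-KL}
\end{align}
\end{subequations}
The subscript $\tau$ denotes the tangential part. We allow $K,L\in[0,\infty]$, where the value $\infty$ means that the normal derivative vanishes. There are two ways to close the system.
\begin{itemize}
\item[(I)] \emph{Inextensible surface flow} \cite{KL}: $\dv_\Gamma\bv=0$, and $q$ is an unknown surface pressure.
\item[(S)] \emph{Unconstrained slip} \cite{GK}: $q=0$, and $\dv_\Gamma\bv$ is free.
\end{itemize}
Finally, we prescribe
\begin{equation}\label{ic}
\bv(0)=\bv_0,\qquad(\varphi,\psi)(0)=(\varphi_0,\psi_0).
\end{equation}

For $\alpha=0$ and closure (S), weak solutions were constructed in \cite{GK,GLW}, with equal densities when $L=0$. A related model with a surface Navier--Stokes equation is analyzed in \cite{KS2,St1,St2}. Its surface viscosity controls the boundary velocity in $H^1(\Gamma)$, a bound that is not available here. The Cahn--Hilliard subsystem with prescribed velocity is studied in \cite{KS1,GKS}, and a Voigt term was used for moving contact lines in \cite{GGP}.

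The closest earlier work is that of Knopf, Lv and Wu \cite{KLW}. To our knowledge it contains the only result on \eqref{bulk}--\eqref{ic}: for closure (I), there is a global quasi-strong solution satisfying the energy equality. That theorem has the following limitations.
\begin{itemize}
\item[(L1)] The trace coupling $K=0$ is excluded.
\item[(L2)] For $L=0$, the densities must be equal.
\item[(L3)] The singular parts $f_0,g_0$ of $F',G'$ must satisfy the domination condition
\begin{equation}\label{dom}
|f_0|\le C(1+|g_0|)\quad\text{on }(-1,1).
\end{equation}
\item[(L4)] The data need more than finite energy. In particular, $\bv_0|_\Gamma$ must lie in $H^1(\Gamma)$.
\item[(L5)] Uniqueness is not obtained, and closure (S) is not covered.
\end{itemize}

\noindent\textbf{Goals and main ideas.}
Theorem~\ref{T1} proves global well-posedness free of (L1)--(L5). Theorem~\ref{T2} gives quasi-strong and strong solutions. One of its bounds needs a condition when $K=0$; see Remark~\ref{R-open}. The proofs rest on three ideas.
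\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item \emph{A direct construction.} We solve the Cahn--Hilliard subsystem as a subdifferential flow, as in \cite{AW}. We then express $\mu$ through the time derivative of the phase fields, and write the convection in the skew-symmetric form familiar from numerical schemes \cite{GHK}. The momentum balance becomes an ordinary differential equation in $H^1$. No limit in $K$ or $L$ is taken.

\item \emph{Uniqueness without uniform separation.} If $\rho_1\ne\rho_2$, the difference of two momentum equations contains the difference of the chemical potentials. Monotonicity of the potentials does not control this quantity. For the model with classical boundary conditions in three dimensions, uniqueness is obtained in \cite{Gi} for data separated from $\pm1$. We instead move all terms containing it into a total time derivative. To handle the variable viscosity, we compare velocities in a weaker norm, in the spirit of \cite{GMT}. Our norm is that of $W^{1,3/2}$, which requires an $L^p$ estimate for the Stokes problem with inextensible boundary.

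\item \emph{Removal of the domination condition.} For almost every time the chemical potentials are bounded, and a truncation argument then gives the equations pointwise. For uniform bounds we use that $F$ is bounded, and that this controls $\pn\varphi$. This observation and the variational notion of solution go back to Miranville and Zelik \cite{MZ}. We add a barrier argument for the second derivatives.
\end{enumerate}

\noindent\textbf{Plan of this paper.}
Section~\ref{S2} contains the setting and the results. Section~\ref{S3} treats an auxiliary problem with prescribed velocity. Theorems~\ref{T1} and~\ref{T2} are proved in Sections~\ref{S4} and~\ref{S5}. The Cahn--Hilliard subsystem is analyzed in Appendix~\ref{SA}, which uses only Section~\ref{S2}.

\section{Preliminaries and Main Results}\label{S2}

\subsection{Preliminaries}

Constants $C$ may depend on $\Omega$ and on the coefficients of the model. We use without comment the $L^p$ theory of the Dirichlet and Neumann Laplacians and of $\Delta_\Gamma$. We often use that $H^1(\Omega)\hookrightarrow L^6(\Omega)$ with traces in $L^4(\Gamma)$, and that $W^{1,3/2}(\Omega)\hookrightarrow L^3(\Omega)$ with traces in $L^2(\Gamma)$. We fix a smooth gradient field $\bN$ on $\overline\Omega$ with $\bN=\bn$ on $\Gamma$.

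Bulk-surface pairs are written $\by=(y,y_\Gamma)$, except for $\bph=(\varphi,\psi)$ and $\bmu=(\mu,\theta)$. Let $\cL^p=L^p(\Omega)\times L^p(\Gamma)$, and define $\cH^k$ and $\cW^{k,p}$ likewise. The inner product and norm of $\cL^2$ are $(\cdot,\cdot)$ and $\|\cdot\|$. For $R\in[0,\infty]$, let
\[
\cH^1_R=\begin{cases}\cH^1,&R>0,\\ \{\by\in\cH^1:y|_\Gamma=y_\Gamma\},&R=0,\end{cases}
\qquad \cW^2_R=\{\by\in\cH^2:R\pn y=y_\Gamma-y\},
\]
\[
a_R(\by,\bz)=\iO\nabla y\cdot\nabla z+\iG\nG y_\Gamma\cdot\nG z_\Gamma+\chi(R)\iG(y_\Gamma-y)(z_\Gamma-z).
\]
Here $\chi(R)=1/R$ for $0<R<\infty$, and $\chi(0)=\chi(\infty)=0$.

Let $\cZ$ be the kernel of $a_L$ in $\cH^1_L$, and let $\Pi$ be the $\cL^2$-orthogonal projection onto $\cZ$. If $L<\infty$, then $\cZ$ consists of the constant pairs $(c,c)$. If $L=\infty$, it consists of all locally constant pairs. Let $X$ be the annihilator of $\cZ$ in $(\cH^1_L)'$, so that $\ker\Pi\hookrightarrow X$. Define $A:\cH^1_L\to X$ by $\langle A\by,\bz\rangle=a_L(\by,\bz)$. Its restriction to $\cH^1_L\cap\ker\Pi$ is an isomorphism, with inverse $\fS=(\fS_\Omega,\fS_\Gamma)$. We give $X$ the inner product $(\by,\bz)_*=\langle\by,\fS\bz\rangle$ and the norm $\|\cdot\|_*$.

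The velocity space $\V$ consists of all $\bv\in H^1(\Omega)^d$ with $\dv\bv=0$ and $\bv\cdot\bn=0$. In case (I) we also require $\dv_\Gamma\bv=0$ in the sense of distributions. We give $\V$ the $H^1$ norm and put
\[
\Y=W^{1,3/2}(\Omega)^d,\qquad s=0\ \text{ in case (I)},\qquad s=\tfrac12\ \text{ in case (S)}.
\]
For $\bu\in\V$, the convection term $B(\by,\bu)\in X$ is defined by
\[
\langle B(\by,\bu),\bz\rangle=\iO y\,\bu\cdot\nabla z+\iG y_\Gamma\,\bu\cdot\nG z_\Gamma .
\]
H\"older's inequality gives
\begin{equation}\label{B}
\|B(\by,\bu)\|_*\le C\min\big\{\|\by\|_{\cL^4}\|\bu\|_\V,\ \|\by\|_{\cL^\infty}\|\bu\|_\Y\big\}.
\end{equation}

\begin{lemma}\label{L-ell}
\textup{(i)} Let $r\in\{0,\frac12\}$ and $\by\in L^2(\Omega)\times H^{-r}(\Gamma)$. Suppose that $\bze\in\cH^1_R$ satisfies $a_R(\bze,\bz)=\langle\by,\bz\rangle$ for all $\bz\in\cH^1_R$. Then $-\Delta\zeta=y$, $-\Delta_\Gamma\zeta_\Gamma+\pn\zeta=y_\Gamma$, $R\pn\zeta=\zeta_\Gamma-\zeta$, and
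\[
\|\bze\|_{H^2(\Omega)\times H^{2-r}(\Gamma)}\le C\big(\|\bze\|_{\cH^1}+\|\by\|_{L^2(\Omega)\times H^{-r}(\Gamma)}\big).
\]
\textup{(ii)} For $\by\in\cL^\infty$ and $\bu\in\V$, the pair $\bze=\fS B(\by,\bu)$ satisfies
\[
\|\nabla\zeta\|_{L^3(\Omega)}\le C\big(\|y\bu\|_{L^3(\Omega)}+\|y_\Gamma\bu\|_{L^2(\Gamma)}\big),\qquad\|\bze\|_{\cW^{1,4}}\le C\|\by\|_{\cL^\infty}\|\bu\|_\V .
\]
\end{lemma}

\begin{proof}
(i) Test pairs $(z,0)$ with $z\in H^1_0(\Omega)$ give $-\Delta\zeta=y$, so $\pn\zeta\in H^{-1/2}(\Gamma)$ is defined. Pairs with equal traces give the surface equation, whence $\zeta_\Gamma\in H^{3/2}(\Gamma)$. Thus $\zeta$ has Dirichlet datum $\zeta_\Gamma\in H^{3/2}(\Gamma)$ if $R=0$, and Neumann datum $\chi(R)(\zeta_\Gamma-\zeta)\in H^{1/2}(\Gamma)$ if $R>0$. Hence $\zeta\in H^2(\Omega)$, and the surface equation gives $\zeta_\Gamma\in H^{2-r}(\Gamma)$.

(ii) The norm $\|\bze\|_{\cH^1}$ is bounded by the $L^2$ norms of $y\bu$ and $y_\Gamma\bu$, and $\Delta\zeta=\dv(y\bu)$. If $L=0$, the Dirichlet datum lies in $H^1(\Gamma)\hookrightarrow W^{2/3,3}(\Gamma)$. If $L>0$, the conormal datum is $\chi(L)(\zeta_\Gamma-\zeta)\in L^4(\Gamma)$. This gives the first estimate.

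For the second, note that $y\bu$ and $y_\Gamma\bu$ lie in $L^4$. Test with a smooth $z_\Gamma$ and its harmonic extension $z$. Since $\|z\|_{W^{1,3/2}(\Omega)}\le C\|z_\Gamma\|_{W^{1,4/3}(\Gamma)}$, the first estimate bounds $\Delta_\Gamma\zeta_\Gamma$ in $W^{-1,4}(\Gamma)$. So $\zeta_\Gamma\in W^{1,4}(\Gamma)$, and the bulk problem gives $\zeta\in W^{1,4}(\Omega)$.
\end{proof}

For $\by\in\ker\Pi$ we introduce the intermediate norm
\[
\|\by\|_\sharp=\|\by\|_*+\|\fS_\Omega\by\|_{H^{8/5}(\Omega)}\le C\|\by\|.
\]
The next lemma does not require $\by\in\cH^1_L$. This matters when $L=0<K$.

\begin{lemma}\label{L-int}
For $\by\in\cH^1\cap\ker\Pi$,
\begin{equation}\label{int}
\|\by\|\le C\|\by\|_*^{1/3}\|\by\|_{\cH^1}^{2/3},\quad
\|\by\|_\sharp\le C\|\by\|_*^{3/5}\|\by\|_{\cH^1}^{2/5},\quad
\|\by\|_{\cL^4}\le C\|\by\|_*^{1/12}\|\by\|_{\cH^1}^{11/12}.
\end{equation}
For $\by\in\ker\Pi$ and $z\in W^{1,10/7}(\Omega)$,
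\begin{equation}\label{sharp}
\|\nabla\fS_\Omega\by\|_{L^{10/3}(\Omega)}\le C\|\by\|_\sharp,\qquad\Big|\iO yz\Big|\le C\|\by\|_\sharp\|z\|_{W^{1,10/7}(\Omega)}.
\end{equation}
\end{lemma}

\begin{proof}
For $0<\varepsilon\le1$ let $\vartheta_\varepsilon=(1-\operatorname{dist}(\cdot,\Gamma)/\varepsilon)^+$. Let $e$ be the harmonic extension of $y_\Gamma$, and put $\by_\varepsilon=(y+\vartheta_\varepsilon(e-y),y_\Gamma)\in\cH^1_L$. The $L^2$ norm of a function over the boundary strip of width $\varepsilon$ is at most $C\varepsilon^{1/2}$ times its $H^1$ norm. Therefore, for some $C_0\ge1$,
\[
\|\by\|^2=(\by,\by_\varepsilon)+(\by,\by-\by_\varepsilon)\le C\varepsilon^{-1/2}\|\by\|_*\|\by\|_{\cH^1}+C_0\varepsilon^{1/2}\|\by\|\,\|\by\|_{\cH^1}.
\]
Choosing $\varepsilon^{1/2}=\|\by\|/(2C_0\|\by\|_{\cH^1})$ gives the first inequality. The other two follow from it and from
\[
\|\by\|_\sharp\le C\|\by\|_*^{2/5}\|\by\|^{3/5},\qquad\|\by\|_{\cL^4}\le C\|\by\|^{1/4}\|\by\|_{\cH^1}^{3/4},
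\]
where the former uses Lemma~\ref{L-ell}(i).

For \eqref{sharp}, put $\zeta=\fS_\Omega\by$ and write $\iO yz=\iO\nabla\zeta\cdot\nabla z-\iG z\,\pn\zeta$. The space $H^{3/5}(\Omega)$ embeds in $L^{10/3}(\Omega)$ and has traces in $L^{20/9}(\Gamma)$. Functions in $W^{1,10/7}(\Omega)$ have traces in $L^{20/11}(\Gamma)$. H\"older's inequality concludes the proof.
\end{proof}

\subsection{Main results}

Let $\cK=\{\bph\in\cH^1_K:\|\bph\|_{\cL^\infty}\le1\}$. We make the following assumptions.
\begin{enumerate}[label=\textbf{(A\arabic*)},leftmargin=*]
\item The functions $\nu$ and $\beta$ are nonnegative and Lipschitz continuous on $[-1,1]$.
\item $F=F_0+F_1$, where $F_0\in C([-1,1])\cap C^2(-1,1)$ and $F_0(0)=0$. The derivative $f_0=F_0'$ satisfies $f_0(0)=0$, $f_0'>0$ and $f_0(r)\to\pm\infty$ as $r\to\pm1$. The derivative $f_1=F_1'$ is Lipschitz continuous on $\mathbb R$. The same holds for $G=G_0+G_1$, with derivatives $g_0,g_1$.
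\item $\bv_0\in\V$, $\bph_0\in\cK$, and $\mm:=\Pi\bph_0$ satisfies $\|\mm\|_{\cL^\infty}<1$.
\end{enumerate}
Thus (A3) asks only for finite energy and for conserved means in $(-1,1)$. For $\bph\in\cK$ put
\begin{gather*}
\Phi(\bph)=\tfrac12a_K(\bph,\bph)+\iO F_0(\varphi)+\iG G_0(\psi),\qquad
E_{\rm free}(\bph)=\Phi(\bph)+\iO F_1(\varphi)+\iG G_1(\psi),\\
E_{\rm tot}(\bv,\bph)=\tfrac12\iO\rho(\varphi)|\bv|^2+\alpha\iO|\D\bv|^2+E_{\rm free}(\bph),\qquad\pi(\bph)=(f_1(\varphi),g_1(\psi)).
\end{gather*}
We extend $\Phi$ by $+\infty$ to $\cL^2$ and write $\partial\Phi$ for its subdifferential.

\begin{definition}\label{D}
(a) Given a velocity $\bu$, the pair $(\bph,\bmu)$ \emph{solves the Cahn--Hilliard subsystem} on $[0,T]$ if $\bph\in L^\infty(0,T;\cH^1)$, $\bph-\mm\in H^1(0,T;X)$, $\bph(0)=\bph_0$, $\bmu\in L^2(0,T;\cH^1_L)$, and for almost every $t$,
\begin{equation}\label{CH}
\pt\bph+A\bmu=B(\bph,\bu),\qquad\bmu-\pi(\bph)\in\partial\Phi(\bph).
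\end{equation}
(b) A \emph{solution} of \eqref{bulk}--\eqref{ic} is a triple $(\bv,\bph,\bmu)$ such that $\bv\in W^{1,1}(0,T;\V)$, $\bv(0)=\bv_0$, part (a) holds with $\bu=\bv$, and
\begin{multline}\label{mom}
\iO\rho(\varphi)\pt\bv\cdot\bw+\iO\mathbf T:\D\bw+\iG\beta(\psi)\bv\cdot\bw\\
+\iO(\bj\cdot\nabla)\bv\cdot\bw-\frac12\iG(\bj\cdot\bn)\,\bv\cdot\bw=-\langle B(\bph,\bw),\bmu\rangle
\end{multline}
for almost every $t$ and all $\bw\in\V$, where $\bj=\rho(\varphi)\bv-\rho'\nabla\mu$.
\end{definition}

By Theorem~\ref{TA}, the other requirements imply $\varphi(t),\mu(t)\in H^2(\Omega)$ for almost every $t$. Hence every term of \eqref{mom} is defined.

\begin{theorem}[Global well-posedness]\label{T1}
Let $d\in\{2,3\}$, $K,L\in[0,\infty]$ and $\alpha,\rho_1,\rho_2>0$. Assume \textup{(A1)--(A3)}, and consider either closure \textup{(I)} or \textup{(S)}. Then \eqref{bulk}--\eqref{ic} has exactly one solution on every interval $[0,T]$. It has the following properties.
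\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $\bph\in C([0,\infty);\cH^1)$, and for all $t\ge0$,
\begin{equation}\label{energy}
E_{\rm tot}(\bv(t),\bph(t))+\int_0^t\Big(\iO2\nu(\varphi)|\D\bv|^2+\iG\beta(\psi)|\bv|^2+a_L(\bmu,\bmu)\Big)=E_{\rm tot}(\bv_0,\bph_0).
\end{equation}
\item For almost every $t$ we have $\|\bph(t)\|_{\cL^\infty}<1$, $\bph(t)\in\cW^2_K$ and $\bmu(t)\in H^2(\Omega)\times H^{2-s}(\Gamma)$. Equations \eqref{bulk-phi}, \eqref{bd-psi} and \eqref{bd-KL} hold almost everywhere. In case \textup{(S)}, the first equation of \eqref{bd-psi} holds in $H^{-1/2}(\Gamma)$.
\item The difference $(\wt\bv,\wt\bph)$ of two solutions with the same $\mm$ satisfies
\[
\|\wt\bv\|_{L^5(0,T;\Y)}+\|\wt\bph\|_{L^\infty(0,T;X)}+\|\wt\bph\|_{L^2(0,T;\cH^1)}\le C\big(\|\wt\bv(0)\|_\Y+\|\wt\bph(0)\|\big),
\]
where $C$ depends on $T$, $\mm$ and a bound for the initial energies.
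\end{enumerate}
\end{theorem}

The regularity result involves two more conditions.
\begin{enumerate}[leftmargin=3em]
\item[\textbf{(A4)}] $\bph_0\in\cW^2_K$, $|\varphi_0|<1$ and $|\psi_0|<1$ almost everywhere, and
\[
\bmu_0:=\big(-\Delta\varphi_0+F'(\varphi_0),\,-\Delta_\Gamma\psi_0+\pn\varphi_0+G'(\psi_0)\big)\in\cH^1_L .
\]
\item[\textbf{(H)}] Either $K>0$, or \eqref{dom} holds, or $f_0\in L^2(-1,1)$.
\end{enumerate}
By convexity and integration by parts, (A4) implies $\bmu_0-\pi(\bph_0)\in\partial\Phi(\bph_0)$.

\begin{theorem}[Quasi-strong and strong solutions]\label{T2}
Let $(\bv,\bph,\bmu)$ be the solution from Theorem~\ref{T1}, and let $0<t_0<T$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item Without further assumptions,
\begin{equation}\label{reg1}
\begin{aligned}
&\pt\bv\in L^5(t_0,T;\V),\qquad\pt\bph\in L^\infty(t_0,T;X)\cap L^2(t_0,T;\cH^1),\\
&\bmu\in L^\infty(t_0,T;\cH^1_L)\cap L^2\big(t_0,T;H^2(\Omega)\times H^{2-s}(\Gamma)\big),\\
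&\bph\in L^\infty\big(t_0,T;W^{1,3}(\Omega)\times H^2(\Gamma)\big),\qquad g_0(\psi)\in L^\infty(t_0,T;L^2(\Gamma)).
\end{aligned}
\end{equation}
If \textup{(H)} holds, then also
\begin{equation}\label{reg2}
\varphi\in L^\infty(t_0,T;H^2(\Omega)),\qquad f_0(\varphi)\in L^\infty(t_0,T;L^2(\Omega)).
\end{equation}
The $L^\infty$ bounds do not depend on $T$.
\item Under \textup{(A4)}, part \textup{(a)} holds with $t_0=0$. Conversely, if \eqref{reg1} and \eqref{reg2} hold with $t_0=0$, then \textup{(A4)} holds.
\item In case \textup{(I)}, assume \textup{(A4)} and $\bv_0\in H^2(\Omega)^d$. Then $\bv\in H^1(0,T;H^2(\Omega)^d)$. Moreover, \eqref{bulk-v} and \eqref{bd-v} hold almost everywhere, for some $p\in L^2(0,T;H^1(\Omega))$ and $q\in L^2(0,T;H^{3/2}(\Gamma))$.
\end{enumerate}
\end{theorem}

\begin{remark}
In case (I), properties \eqref{reg1} and \eqref{reg2} with $t_0=0$ include the regularity of a quasi-strong solution in \cite[Definition 2.1]{KLW}. Condition (A4) combines conditions (A4) and (C) of that paper. So Theorem~\ref{T2} contains \cite[Theorem 2.1]{KLW}. Under the same assumptions on the potentials, it extends that theorem to all $(K,L)\in[0,\infty]^2$, all densities and all $\bv_0\in\V$.

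The solutions of \cite{KLW} are solutions in our sense, and are therefore unique. To see this, one needs only that smooth fields are dense in $\V$. Approximate the trace by smooth tangential solenoidal fields, using the Hodge decomposition on $\Gamma$, and extend them by solving a Stokes problem. What remains is a solenoidal field in $H^1_0$, for which density is classical.
\end{remark}

\begin{remark}\label{R-open}
The logarithmic bulk potential satisfies (H) for every $G$ in (A2). If (H) fails, both theorems still apply, except for \eqref{reg2}. The elliptic estimate behind \eqref{reg2} can then be false (Remark~\ref{R-ex}). We do not know whether \eqref{reg2} can fail for data satisfying (A4). Our estimates depend on $\alpha$, and we claim nothing for $\alpha=0$.
\end{remark}

\section{An Auxiliary Problem with Prescribed Velocity}\label{S3}

\subsection{Reformulation of the momentum balance}

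Put $b(\bj;\bv,\bw)=\frac12\iO\big((\bj\cdot\nabla)\bv\cdot\bw-(\bj\cdot\nabla)\bw\cdot\bv\big)$. Suppose that $(\bph,\bmu)$ solves \eqref{CH} with $\bu=\bv\in W^{1,1}(0,T;\V)$. Then $\dv\bj=-\rho'\pt\varphi$, and the divergence theorem gives
\begin{equation}\label{skew}
\iO(\bj\cdot\nabla)\bv\cdot\bw-\frac12\iG(\bj\cdot\bn)\,\bv\cdot\bw=b(\bj;\bv,\bw)+\frac{\rho'}2\iO\pt\varphi\,\bv\cdot\bw .
\end{equation}
The first equation in \eqref{CH} says that
\begin{equation}\label{mu}
\bmu=\Pi\bmu-\fS\pt\bph+\fS B(\bph,\bu).
\end{equation}
Inserting these identities, we find that \eqref{mom} is equivalent to
\begin{equation}\label{ode}
\cM(\bph)\pt\bv=\cR(\pt\bph,\bph)-\cQ(\pt\bph)\bv-\cN(\bph,\bv)\quad\text{in }\V'.
\end{equation}
Here, with $\bk(\bph,\bv)=\rho(\varphi)\bv-\rho'\nabla\fS_\Omega B(\bph,\bv)$,
\begin{align*}
\langle\cM(\bph)\bv,\bw\rangle&=\iO\rho(\varphi)\bv\cdot\bw+2\alpha\iO\D\bv:\D\bw,\\
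\langle\cP(\by)\bv,\bw\rangle&=\rho'\iO y\,\bv\cdot\bw,\\
\langle\cQ(\by)\bv,\bw\rangle&=\tfrac12\langle\cP(\by)\bv,\bw\rangle+\rho'\,b(\nabla\fS_\Omega\by;\bv,\bw),\\
\langle\cR(\by,\bph),\bw\rangle&=(\by,B(\bph,\bw))_*,\\
\langle\cN(\bph,\bv),\bw\rangle&=\iO2\nu(\varphi)\D\bv:\D\bw+\iG\beta(\psi)\bv\cdot\bw\\
&\quad+b(\bk(\bph,\bv);\bv,\bw)+(B(\bph,\bv),B(\bph,\bw))_* .
\end{align*}
Note that $\cM(\bph_1)-\cM(\bph_2)=\cP(\bph_1-\bph_2)$. By Korn's inequality, $\cM(\bph):\V\to\V'$ is coercive, uniformly in $\bph\in\cK$. On $\V'$ we also use the weaker seminorm
\[
\|\ell\|_-=\sup\{\langle\ell,\bw\rangle:\ \bw\in\V,\ \|\bw\|_{W^{1,3}(\Omega)}\le1\}\le C\|\ell\|_{\V'}.
\]

\begin{lemma}\label{L-op}
For $\by\in\ker\Pi$, $\bz\in\cL^4$ and $\bv\in\V$,
\begin{align*}
\|\cP(\by)\bv\|_{\V'}+\|\cQ(\by)\bv\|_{\V'}&\le C\|\by\|_\sharp\|\bv\|_\V,\\
\|\cP(\by)\bv\|_-+\|\cQ(\by)\bv\|_-&\le C\|\by\|_\sharp\|\bv\|_\Y,\\
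\|\cR(\by,\bz)\|_{\V'}&\le C\|\by\|_*\|\bz\|_{\cL^4}.
\end{align*}
If $\bph_i\in\cK$ and $\|\bv_i\|_\V\le M$ for $i=1,2$, then $\|\cN(\bph_i,\bv_i)\|_{\V'}\le C_M$ and
\[
\|\cN(\bph_1,\bv_1)-\cN(\bph_2,\bv_2)\|_-\le C_M\big(\|\bph_1-\bph_2\|_{\cH^1}+\|\bv_1-\bv_2\|_\Y\big).
\]
\end{lemma}

\begin{proof}
We have $W^{1,3}(\Omega)\hookrightarrow L^{30}(\Omega)$ and $\frac3{10}+\frac23+\frac1{30}=1$. Hence
\[
|b(\bj;\bv,\bw)|\le C\|\bj\|_{L^3}\|\bv\|_\V\|\bw\|_\V,\qquad|b(\bj;\bv,\bw)|\le C\|\bj\|_{L^{10/3}}\|\bv\|_\Y\|\bw\|_{W^{1,3}}.
\]
Likewise, $\|\bv\cdot\bw\|_{W^{1,10/7}}$ is bounded both by $C\|\bv\|_\V\|\bw\|_\V$ and by $C\|\bv\|_\Y\|\bw\|_{W^{1,3}}$. Together with \eqref{sharp} and \eqref{B}, this proves the first three estimates.

A tilde denotes the difference of quantities with indices $1$ and $2$. For $\bk_i=\bk(\bph_i,\bv_i)$, Lemma~\ref{L-ell}(ii) gives
\[
\|\bk_i\|_{L^4}\le C_M,\qquad\|\wt\bk\|_{L^3}\le C_M\big(\|\wt\bph\|_{\cH^1}+\|\wt\bv\|_\Y\big).
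\]
The first bound and \eqref{B} control $\cN(\bph_i,\bv_i)$. The difference of the $b$-terms is $b(\wt\bk;\bv_1,\bw)+b(\bk_2;\wt\bv,\bw)$, to which the two bounds for $b$ apply. The difference of the viscous terms is at most
\[
C\big(\|\wt\varphi\|_{L^6}\|\D\bv_1\|_{L^2}+\|\D\wt\bv\|_{L^{3/2}}\big)\|\D\bw\|_{L^3}.
\]
The difference of the friction terms is at most $C_M(\|\wt\psi\|_{L^2(\Gamma)}+\|\wt\bv\|_{L^2(\Gamma)})\|\bw\|_{L^4(\Gamma)}$. The last term is handled by \eqref{B}.
\end{proof}

\subsection{Estimates for the Voigt operator}

We use two known results for the stationary Stokes system.
\begin{itemize}
\item An $H^1$ solution with force in $W^{-1,3}$ and trace in $W^{2/3,3}(\Gamma)$ lies in $W^{1,3}$. If the force is in $L^2$ and the trace is in $H^{3/2}(\Gamma)$, it lies in $H^2$. The corresponding estimates hold \cite[Theorem IV.6.1]{Ga}.
\item Let $d=3$ in case (S). If $\bw\in\V$ satisfies
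\[
2\iO\D\bw:\D\bu+\iG\bw\cdot\bu=\iO(\mathbb G:\nabla\bu+\bg\cdot\bu)+\iG\mathbf h\cdot\bu\qquad\forall\bu\in\V,
\]
then $\|\bw\|_{W^{1,3}}\le C(\|\mathbb G\|_{L^3}+\|\bg\|_{L^{3/2}}+\|\mathbf h\|_{W^{-1/3,3}(\Gamma)})$ \cite[Section 2]{AACG}.
\end{itemize}

\begin{lemma}\label{L-St}
The following hold uniformly in $\bph\in\cK$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $\|\bv\|_\Y\le C\|\cM(\bph)\bv\|_-$ for all $\bv\in\V$.
\item In case \textup{(I)}, let $\bw\in\V$ satisfy $\langle\cM(\bph)\bw,\bu\rangle=\iO\bg\cdot\bu+\iG\mathbf h\cdot\bu$ for all $\bu\in\V$. Then $\|\bw\|_{H^2}\le C(\|\bg\|_{L^2}+\|\mathbf h\|_{H^{1/2}(\Gamma)})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\|\mathbb G\|_{L^3}+\|\bg\|_{L^3}\le1$, and let $\bw\in\V$ solve
\[
\langle\cM(\bph)\bw,\bu\rangle=\iO(\mathbb G:\nabla\bu+\bg\cdot\bu)\qquad\forall\bu\in\V .
\]
Since $\cM(\bph)$ is symmetric, it suffices by duality to show $\|\bw\|_{W^{1,3}}\le C$. We know that $\|\bw\|_\V\le C$. Hence $\rho(\varphi)\bw$ is bounded in $L^3$ and can be moved to the right-hand side. In particular,
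\begin{equation}\label{DD}
\Big|\iO\D\bw:\D\bu\Big|\le C\|\bu\|_\Y\qquad\forall\bu\in\V .
\end{equation}

\emph{Case \textup{(I)}.} By the Dirichlet estimate, it is enough to bound $\bw|_\Gamma$ in $W^{2/3,3}(\Gamma)$. If $d=2$, this trace is a constant multiple of the unit tangent on each component of $\Gamma$, so the bound is immediate.

Let $d=3$. For $\xi\in C^\infty(\Gamma)$ of mean zero, let $\zeta$ be the harmonic function of mean zero with $\pn\zeta=\xi$. Put $\bu=\bN\times\nabla\zeta$. This field is solenoidal because $\bN$ is a gradient. Its trace is $\bn\times\nG\zeta$, so $\bu\in\V$.

Since $\Delta\zeta=0$, the field $\Delta\bu$ contains no third derivatives of $\zeta$. Since $\bu\cdot\bN=0$ in $\Omega$, on $\Gamma$ we have
\[
2(\D\bu)\bn=\bn\times\nG\xi+B_0\nabla\zeta
\]
with a smooth matrix $B_0$. Green's formula now gives, with smooth coefficients $B_1,B_2$,
\begin{equation}\label{green}
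2\iO\D\bw:\D\bu=\iG\bw\cdot(\bn\times\nG\xi)+\iG\bw\cdot B_0\nabla\zeta+\iO\bw\cdot(B_1\nabla\zeta+B_2\nabla^2\zeta).
\end{equation}
By \eqref{DD}, the left-hand side is bounded by $C\|\zeta\|_{W^{2,3/2}}\le C\|\xi\|_{W^{1/3,3/2}(\Gamma)}$. The last two integrals obey the same bound.

The Hodge decomposition gives $\bw|_\Gamma=\bn\times\nG r+\mathbf h_0$, where $\mathbf h_0$ lies in a finite-dimensional space of smooth fields. The first integral on the right of \eqref{green} equals $\iG\nG r\cdot\nG\xi$. Thus $\Delta_\Gamma r$ is bounded in $W^{-1/3,3}(\Gamma)$, and $\nG r$ is bounded in $W^{2/3,3}(\Gamma)$.

\emph{Case \textup{(S)}.} For $d=3$, apply the second quoted result with $\mathbf h=\bw|_\Gamma\in L^4(\Gamma)$. For $d=2$, take $\bu=\nabla^\perp\zeta$ with $\zeta$ smooth and $\zeta|_\Gamma=0$. Then
\[
2\iO\D\bw:\D\bu=\iO\operatorname{curl}\bw\,\Delta\zeta-2\iG\bu\cdot(\bw\cdot\nabla)\bN .
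\]
By \eqref{DD} and $\|\zeta\|_{W^{2,3/2}}\le C\|\Delta\zeta\|_{L^{3/2}}$, the curl of $\bw$ is bounded in $L^3$. The stream function of $\bw$ is locally constant on $\Gamma$, so it is bounded in $W^{2,3}$.

(ii) We have to bound $\bw|_\Gamma$ in $H^{3/2}(\Gamma)$, and only $d=3$ needs an argument. In \eqref{green}, integrate the $B_2$-term by parts once, and use
\[
\|\zeta\|_{H^1(\Omega)}+\|\nabla\zeta\|_{H^{-1/2}(\Gamma)}\le C\|\xi\|_{H^{-1/2}(\Gamma)} .
\]
Together with the equation for $\bw$, this gives
\[
\Big|\iG\nG r\cdot\nG\xi\Big|\le C\big(\|\bg\|_{L^2}+\|\mathbf h\|_{H^{1/2}(\Gamma)}\big)\|\xi\|_{H^{-1/2}(\Gamma)}.
\]
Hence $\Delta_\Gamma r\in H^{1/2}(\Gamma)$, and the claim follows.
\end{proof}

\subsection{Estimates for the auxiliary problem}

Let $T\le T_0$, and let $\bu\in W^{1,1}(0,T;\V)$ satisfy $\bu(0)=\bv_0$. Let $\bph$ be the solution of \eqref{CH} from Theorem~\ref{TA}. We define $\bv=\Lambda\bu$ by
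\begin{equation}\label{aux}
\cM(\bph)\pt\bv=\cR(\pt\bph,\bph)-\cQ(\pt\bph)\bu-\cN(\bph,\bu),\qquad\bv(0)=\bv_0 .
\end{equation}
Solutions in the sense of Definition~\ref{D} are exactly the fixed points of $\Lambda$. Lemma~\ref{L-op} and \eqref{A-time2} give
\begin{equation}\label{self}
\|\pt\bv\|_\V\le C(1+\|\pt\bph\|_\sharp),\qquad\|\pt\bv\|_{L^{4/3}(0,T;\V)}\le CT^{1/20}.
\end{equation}
The constants depend on $T_0$, $\mm$ and a bound for $\|\bph_0\|_{\cH^1}+\|\bv_0\|_\V+\|\pt\bu\|_{L^1(0,T;\V)}$.

\begin{lemma}\label{L-diff}
For $i=1,2$, let $(\bu_i,\bph_i,\bv_i)$ be as above, with the same $\mm$ and with
\[
\|\bph_i(0)\|_{\cH^1}+\|\bv_i(0)\|_\V+\|\pt\bu_i\|_{L^{4/3}(0,T;\V)}\le M .
\]
Put $d_0=\|\wt\bv(0)\|_\Y+\|\wt\bph(0)\|$, $k=1+\|\pt\bph_2\|_\sharp$ and
\[
Z(t)=\sup_{[0,t]}\|\wt\bph\|_*+\|\wt\bph\|_{L^2(0,t;\cH^1)}.
\]
Then $\|k\|_{L^{4/3}(0,T)}\le C$, and for all $t\le T$,
\begin{equation}\label{diff}
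\|\wt\bv\|_{L^5(0,t;\Y)}+Z(t)\le C\Big(d_0+\int_0^tk\,\big(\|\wt\bv\|_\Y+\|\wt\bu\|_\Y\big)\Big),
\end{equation}
where $C=C(M,T_0,\mm)$.
\end{lemma}

\begin{proof}
The bound for $k$ is \eqref{A-time2}. By \eqref{int} and \eqref{A-stab},
\begin{equation}\label{Z}
\Big(\int_0^t\|\wt\bph\|_\sharp^5\Big)^{1/5}\le CZ(t)\le C\Big(d_0+\int_0^t\|\wt\bu\|_\Y\Big).
\end{equation}
We have no comparable bound for $\pt\wt\bph$, so we collect its occurrences in
\[
W=\cM(\bph_2)\wt\bv+\cQ(\wt\bph)\bu_1-\cR(\wt\bph,\bph_1).
\]
Since $\bph_i\in W^{1,1}(0,T;\cL^4)$ by \eqref{A-time2}, the product rule applies and $W\in W^{1,1}(0,T;\V')$. Subtract the two equations \eqref{aux}. All terms containing $\pt\wt\bph$ or $\pt\wt\bv$ are absorbed in $\pt W$, and we obtain
\begin{align*}
\pt W={}&\cP(\pt\bph_2)\wt\bv-\cQ(\pt\bph_2)\wt\bu-\cP(\wt\bph)\pt\bv_1+\cQ(\wt\bph)\pt\bu_1\\
&-\cR(\wt\bph,\pt\bph_1)+\cR(\pt\bph_2,\wt\bph)-\cN(\bph_1,\bu_1)+\cN(\bph_2,\bu_2).
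\end{align*}
Lemma~\ref{L-op} gives
\begin{align*}
\|\pt W\|_-\le{}&Ck\big(\|\wt\bv\|_\Y+\|\wt\bu\|_\Y\big)+C\|\wt\bph\|_\sharp\big(\|\pt\bv_1\|_\V+\|\pt\bu_1\|_\V\big)\\
&+C\|\wt\bph\|_*\|\pt\bph_1\|_{\cL^4}+C\big(1+\|\pt\bph_2\|_*\big)\|\wt\bph\|_{\cH^1}.
\end{align*}
Integrate over $(0,t)$. Each of the last three terms contributes at most $CZ(t)$. To see this, use H\"older's inequality in time with the exponents $(5,\frac54)$, $(\infty,1)$ and $(2,2)$, respectively, together with \eqref{self}, \eqref{Z}, \eqref{A-time1} and \eqref{A-time2}.

Since $\|W(0)\|_-\le Cd_0$, it follows that $\sup_{[0,t]}\|W\|_-$ is bounded by the right-hand side of \eqref{diff}. Finally, Lemmas~\ref{L-St}(i) and~\ref{L-op} give, at each time,
\[
\|\wt\bv\|_\Y\le C\big(\|W\|_-+\|\wt\bph\|_\sharp\big).
\]
Taking the $L^5(0,t)$ norm and using \eqref{Z} proves \eqref{diff}.
\end{proof}

\section{Existence and Uniqueness of Global Solutions}\label{S4}

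\begin{proof}[Proof of Theorem~\ref{T1}]
\textbf{\itshape Local existence.}
For $T\le1$, consider
\[
\mathcal S=\{\bu\in W^{1,4/3}(0,T;\V):\ \bu(0)=\bv_0,\ \|\pt\bu\|_{L^{4/3}(0,T;\V)}\le1\}
\]
with the metric of $L^5(0,T;\Y)$. This space is complete, because $\mathcal S$ is weakly compact in $W^{1,4/3}(0,T;\V)$. By \eqref{self}, $\Lambda$ maps $\mathcal S$ into itself for small $T$. Since $\|k\|_{L^{5/4}(0,T)}\le CT^{1/20}$, Lemma~\ref{L-diff} with $d_0=0$ gives
\[
\|\wt\bv\|_{L^5(0,T;\Y)}\le CT^{1/20}\big(\|\wt\bv\|_{L^5(0,T;\Y)}+\|\wt\bu\|_{L^5(0,T;\Y)}\big).
\]
Thus $\Lambda$ is a contraction for some $T=T_*>0$. This time depends only on $\mm$ and on a bound for $\|\bv_0\|_\V+\|\bph_0\|_{\cH^1}$. The fixed point is a solution on $[0,T_*]$.

\smallskip\noindent\textbf{\itshape Energy equality and continuation.}
Take $\bw=\bv$ in \eqref{mom}, and use \eqref{skew} and $b(\bj;\bv,\bv)=0$. Since $\varphi\in W^{1,1}(0,T;L^4(\Omega))$ and $\bv\in W^{1,1}(0,T;\V)$, we obtain
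\[
\frac{d}{dt}\Big(\frac12\iO\rho(\varphi)|\bv|^2+\alpha\iO|\D\bv|^2\Big)+\iO2\nu(\varphi)|\D\bv|^2+\iG\beta(\psi)|\bv|^2=-\langle B(\bph,\bv),\bmu\rangle .
\]
Adding \eqref{A-energy} gives \eqref{energy}. Hence $\|\bv(t)\|_\V+\|\bph(t)\|_{\cH^1}$ is bounded in terms of the initial energy, while $\Pi\bph(t)=\mm$. The construction can therefore be repeated with a fixed step $T_*$, which yields a global solution. The remaining statements in (i) and (ii) are part of Theorem~\ref{TA}.

\smallskip\noindent\textbf{\itshape Uniqueness and continuous dependence.}
By \eqref{self}, every solution satisfies $\pt\bv\in L^{4/3}(0,T;\V)$. So Lemma~\ref{L-diff} applies to any two solutions, with $\bu_i=\bv_i$. Let $I(t)=d_0+\int_0^tk\|\wt\bv\|_\Y$. For $t_1<t_2$, H\"older's inequality and \eqref{diff} give
\[
I(t_2)-I(t_1)\le\|k\|_{L^{5/4}(t_1,t_2)}\|\wt\bv\|_{L^5(0,t_2;\Y)}\le C(t_2-t_1)^{1/20}I(t_2).
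\]
Thus $I$ at most doubles over intervals of a fixed length, and $I(T)\le Cd_0$. With \eqref{diff}, this proves the estimate in (iii) and the uniqueness of $(\bv,\bph)$. By (ii), $\bph$ determines $\bmu$.

By uniqueness, on every interval of length $T_*$ the solution is the local fixed point. Therefore
\begin{equation}\label{uloc}
\|\pt\bv\|_{L^{4/3}(t,t+T_*;\V)}\le1\qquad\text{for all }t\ge0 .
\end{equation}
This gives the stated dependence of the constant in (iii).
\end{proof}

\section{Quasi-strong and Strong Solutions}\label{S5}

\subsection{Elliptic estimates without domination}

\begin{lemma}\label{L-H2}
Let $\bet=(h,h_\Gamma)\in\partial\Phi(\bph)\cap\cL^\infty$, and let $\|\bph\|_{\cH^1}+\|\bet\|_{\cH^1}\le M$. Then the following hold, with constants independent of $\|\bet\|_{\cL^\infty}$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $\|\psi\|_{H^2(\Gamma)}+\|g_0(\psi)\|_{L^2(\Gamma)}+\|\nabla\varphi\|_{L^3(\Omega)}\le C_M$.
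\item Under \textup{(H)}, $\|\varphi\|_{H^2(\Omega)}+\|f_0(\varphi)\|_{L^2(\Omega)}\le C_M$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{L-sep}, $\bph\in\cW^2_K$ is separated from $\pm1$ and solves \eqref{EL}. This justifies the computations below.

\smallskip\noindent\textbf{\itshape Proof of \textup{(i)}.}
We first show that $\|\pn\varphi\|_{L^2(\Gamma)}\le C_M$. For $K>0$ this follows from the boundary condition. For $K=0$, multiplying the bulk equation by $\bN\cdot\nabla\varphi$ gives the Rellich identity
\begin{align*}
\frac12\iG|\pn\varphi|^2={}&\iG\Big(\frac12|\nG\psi|^2+F_0(\psi)\Big)-\iO h\,\bN\cdot\nabla\varphi\\
&+\iO\Big(\nabla\varphi\cdot(\nabla\bN)\nabla\varphi-\Big(\frac12|\nabla\varphi|^2+F_0(\varphi)\Big)\dv\bN\Big).
\end{align*}
The right-hand side is at most $C_M$, because $F_0$ is bounded. Testing the surface equation with $g_0(\psi)$ now bounds $g_0(\psi)$ in $L^2(\Gamma)$, and hence $\psi$ in $H^2(\Gamma)$. Also, $\nabla\varphi|_\Gamma$ is bounded in $L^2(\Gamma)$.

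The function $w=\partial_i\varphi\in H^1(\Omega)$ solves $-\Delta w+f_0'(\varphi)w=\partial_ih$. By the weak maximum principle $|w|\le U$, where $-\Delta U=|\partial_ih|$ in $\Omega$ and $U=|w|$ on $\Gamma$. For smooth $\xi$, let $\zeta$ solve $-\Delta\zeta=\xi$ with $\zeta|_\Gamma=0$. Then
\[
\iO U\xi=\iO|\partial_ih|\,\zeta-\iG|w|\,\pn\zeta\le C_M\|\zeta\|_{W^{2,3/2}}\le C_M\|\xi\|_{L^{3/2}}.
\]
So $\|w\|_{L^3}\le\|U\|_{L^3}\le C_M$.

\smallskip\noindent\textbf{\itshape Proof of \textup{(ii)} if $K>0$ or \eqref{dom} holds.}
In every case it suffices to bound $f_0(\varphi)$ in $L^2(\Omega)$. The $H^2$ bound then follows from the Neumann or Dirichlet estimate. Testing the bulk equation with $f_0(\varphi)$ gives
\[
\iO f_0(\varphi)^2\le\iO hf_0(\varphi)+\iG f_0(\varphi)\,\pn\varphi .
\]
If $K>0$, convexity shows that
\[
f_0(\varphi)\,\pn\varphi=\chi(K)f_0(\varphi)(\psi-\varphi)\le\chi(K)\big(F_0(\psi)-F_0(\varphi)\big)\le C .
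\]
If $K=0$ and \eqref{dom} holds, the boundary integral is bounded by the estimates in (i).

\smallskip\noindent\textbf{\itshape Proof of \textup{(ii)} if $f_0\in L^2(-1,1)$.}
We bound $f_0(\varphi)^+$; the negative part is symmetric. Fix $\omega\in C^\infty(\overline\Omega)$, comparable to $\operatorname{dist}(\cdot,\Gamma)$, with $2|\nabla\omega|^2+2|\Delta\omega|\le1$. For $\lambda\ge1$ define $\delta_\lambda\in(0,1)$ by $f_0(1-\delta_\lambda)=3\lambda$, and put
\[
\varepsilon_\lambda=\sqrt{\delta_\lambda/\lambda},\qquad p_\lambda=\sqrt{\lambda\delta_\lambda},\qquad b_\lambda=1-\delta_\lambda+\delta_\lambda\big((1-\omega/\varepsilon_\lambda)^+\big)^2 .
\]
Then $b_\lambda\in W^{2,\infty}(\Omega)$, $\Delta b_\lambda\le\lambda$, $b_\lambda\ge1-\delta_\lambda$, and $b_\lambda=1$ on $\Gamma$. So $w_\lambda=\varphi-b_\lambda$ is negative on $\Gamma$, and
\begin{equation}\label{bar}
-\Delta w_\lambda\le h-2\lambda\quad\text{on }\{w_\lambda>0\}.
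\end{equation}

\emph{Case 1: $\int_1^\infty p_\lambda\,d\lambda<\infty$.} Test \eqref{bar} with $\min\{w_\lambda^+/\kappa,1\}$ and let $\kappa\to0$. This gives $\lambda|\{w_\lambda>0\}|\le\iO(h-\lambda)^+$. Moreover,
\[
\{f_0(\varphi)>3\lambda\}\subset\{w_\lambda>0\}\cup\{\omega<\varepsilon_\lambda\},\qquad\lambda\varepsilon_\lambda=p_\lambda .
\]
The bound follows, since
\[
\int_1^\infty\lambda\,|\{f_0(\varphi)>3\lambda\}|\,d\lambda\le\tfrac12\|h\|_{L^2}^2+C\int_1^\infty p_\lambda\,d\lambda .
\]

\emph{Case 2: $\int_1^\infty p_\lambda\,d\lambda=\infty$.} Let $\mathcal G$ be the inverse of the Dirichlet Laplacian $-\Delta$. By \eqref{bar} and the maximum principle, $w_\lambda\le\mathcal G[(h-\lambda)^+]$. For a measurable set $E\subset\Omega$, the Gagliardo--Nirenberg inequality gives
\[
\|\nabla\mathcal G1_E\|_{L^\infty}\le C\|\mathcal G1_E\|_{H^2}^{1/2}\|\mathcal G1_E\|_{W^{2,6}}^{1/2}\le C|E|^{1/3}.
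\]
Writing $(h-\lambda)^+=\int_\lambda^\infty1_{\{h>r\}}\,dr$, we get $w_\lambda\le n(\lambda)\,\omega$ with $n(\lambda)=C\int_\lambda^\infty|\{h>r\}|^{1/3}dr$. The embedding of $H^1(\Omega)$ into the Lorentz space $L^{6,2}(\Omega)$ \cite{Pe} says that
\[
\int_0^\infty n(\lambda)\,d\lambda=C\int_0^\infty r\,|\{h>r\}|^{1/3}\,dr\le CM^2 .
\]
Since $\int_1^\infty p_\lambda\,d\lambda$ diverges, there is $\lambda_*=\lambda_*(M)$ such that $n(\lambda)\le p_\lambda/2$ for some $\lambda\in[1,\lambda_*]$. On $\{\omega<\varepsilon_\lambda\}$ we have $1-b_\lambda\ge p_\lambda\omega$. Consequently,
\[
1-\varphi\ge\tfrac12p_\lambda\omega\ge\tfrac12\delta_{\lambda_*}^{1/2}\,\omega\quad\text{on }\{\omega<\varepsilon_{\lambda_*}\}.
\]
As $f_0$ is increasing and square integrable, this bounds $f_0(\varphi)^+$ in $L^2$ of that strip.

For the rest of $\Omega$, take $\vartheta\in C_c^\infty(\Omega)$ equal to $1$ outside the strip, and test the bulk equation with $\vartheta^2f_0(\varphi)$. This gives $\|\vartheta f_0(\varphi)\|_{L^2}\le\|\vartheta h\|_{L^2}+2\|\nabla\vartheta\cdot\nabla\varphi\|_{L^2}\le C_M$.
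\end{proof}

\begin{remark}\label{R-ex}
Without (H), a subgradient in $\cH^1$ need not give $\varphi\in H^2(\Omega)$. Let $d=3$ and $K=0$, and let $\Omega$ agree with $\{x_3>0\}$ near $0$. For $r$ near $1$, take $f_0(r)=(1-r)^{-2/3}$ and $g_0(r)=\log\log\log\frac1{1-r}$.

Let $P''=f_0(P)$ with $P(0)=1$ and $P'(0)=-1$, and let $\delta(x')=e^{-1/|x'|}$ with $x'=(x_1,x_2)$. Put $\varphi=P(x_3+\delta(x'))$ near $0$. Continue it smoothly with values in $(-1,1)$, and let $\psi=\varphi|_\Gamma$.

We have $|P''(r)|\le Cr^{-2/3}$ and $|P'''(r)|\le Cr^{-5/3}$. Hence, near $0$, both
\[
-\Delta\varphi+f_0(\varphi)=-P''|\nabla\delta|^2-P'\Delta\delta\qquad\text{and}\qquad-\Delta_\Gamma\psi+\pn\varphi
\]
are Lipschitz continuous. Moreover, $|\nG g_0(\psi)|\le C/(|x'|\,\big|\log|x'|\big|)$ is square integrable. So $\bph$ solves \eqref{EL} with $\bet\in\cH^1$. But $\iO f_0(\varphi)^2\ge c\int\delta^{-1/3}dx'=\infty$, and therefore $\Delta\varphi\notin L^2(\Omega)$.
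\end{remark}

\subsection{Regularity of the solution}

\begin{proof}[Proof of Theorem~\ref{T2}]
(a) By \eqref{uloc}, Theorem~\ref{TA} applies on every interval $[t,t+T_*]$ with the same constants. So \eqref{A-time1} bounds $\pt\bph$ in $L^\infty(t_0,\infty;X)$ and in $L^2(t_0,T;\cH^1)$. By \eqref{int}, $\|\pt\bph\|_\sharp\in L^5(t_0,T)$, and \eqref{self} gives the claim for $\pt\bv$.

By \eqref{A-mu1}, $\bmu\in L^\infty(t_0,\infty;\cH^1_L)$. Also, $\bmu(t)\in\cL^\infty$ for almost every $t$. We may therefore apply Lemma~\ref{L-H2} to $\bet=\bmu-\pi(\bph)$. This gives the last line of \eqref{reg1} and, under (H), also \eqref{reg2}. The remaining bound for $\bmu$ follows from \eqref{A-mu2}.

(b) Under (A4), Theorem~\ref{TA}(iii) provides the bounds for $\pt\bph$ up to $t=0$, and we argue as in (a).

Conversely, choose times $t_n\to0$ at which the equations and the $L^\infty$ bounds in \eqref{reg1} and \eqref{reg2} hold. Then $\bph(t_n)\to\bph_0$ weakly in $\cH^2$ and uniformly. By Fatou's lemma, $|\varphi_0|,|\psi_0|<1$ almost everywhere. The singular terms are bounded in $\cL^2$ and converge almost everywhere, so they converge weakly. Hence $\bmu(t_n)\rightharpoonup\bmu_0$ in $\cL^2$. Since $\bmu(t_n)$ is bounded in $\cH^1_L$, condition (A4) follows.

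(c) Regard $\bph$, $\bmu$ and $\bj$ as given. Then \eqref{mom} is a linear equation $\pt\bv=\mathcal T(t)\bv+\mathbf f(t)$. By (b), the function $\kappa(t)=1+\|\bmu(t)\|_{\cH^2}$ lies in $L^2(0,T)$, and $\|\bj\|_{H^1}\le C\kappa$. Thus $\mathcal T(t)$ is bounded on $\V$, with norm at most $C\kappa(t)$.

Let $\bu\in\V\cap H^2$. The fields $\nu(\varphi)\D\bu$ and $\bj\otimes\bu$ lie in $H^1(\Omega)$, with norms at most $C\kappa\|\bu\|_{H^2}$. After an integration by parts, $\cM(\bph)\mathcal T\bu$ has the form considered in Lemma~\ref{L-St}(ii). So does $\cM(\bph)\mathbf f$. Hence
\[
\|\mathcal T(t)\bu\|_{H^2}\le C\kappa(t)\|\bu\|_{H^2},\qquad\|\mathbf f(t)\|_{H^2}\le C\kappa(t).
\]
The linear equation therefore has a solution in $H^1(0,T;\V\cap H^2)$. By uniqueness in $W^{1,1}(0,T;\V)$, this solution is $\bv$.

Testing \eqref{mom} with compactly supported fields and using de Rham's theorem yields $p$. The remaining boundary term is a tangential field in $L^2(0,T;H^{1/2}(\Gamma))$ that annihilates all smooth tangential solenoidal fields. By the Hodge decomposition, it is a surface gradient, which defines $q$.
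\end{proof}

\appendix
\section{Analysis of the Convective Cahn--Hilliard Subsystem}\label{SA}

\begin{lemma}\label{L-sep}
Let $\bet=(h,h_\Gamma)\in\partial\Phi(\bph)\cap\cL^\infty$. Then $\|\bph\|_{\cL^\infty}<1$, $\bph\in\cW^2_K$, and
\begin{equation}\label{EL}
-\Delta\varphi+f_0(\varphi)=h,\qquad-\Delta_\Gamma\psi+\pn\varphi+g_0(\psi)=h_\Gamma .
\end{equation}
\end{lemma}

\begin{proof}
The pair $\bph$ minimizes $\Phi-(\bet,\cdot)$. Choose $r<1$ such that $|f_0(\pm r)|$ and $|g_0(\pm r)|$ exceed $\|\bet\|_{\cL^\infty}$. Truncating both components at $\pm r$ preserves $\cH^1_K$ and does not increase $a_K$. It strictly decreases the other terms, unless $\|\bph\|_{\cL^\infty}\le r$. Hence this bound holds.

We may now vary $\bph$ in all bounded directions. By density,
\[
a_K(\bph,\bz)=\big(\bet-(f_0(\varphi),g_0(\psi)),\bz\big)\qquad\forall\bz\in\cH^1_K,
\]
and Lemma~\ref{L-ell}(i) applies.
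\end{proof}

We use the following facts from \cite[Theorem 3.6 and Lemma 3.3]{Br}. Let $\cE$ be proper, convex and lower semicontinuous on a Hilbert space $X$. Let $\cE(\by_0)<\infty$ and $\ell\in L^2(0,T;X)$. Then $\by'+\partial\cE(\by)\ni\ell$, $\by(0)=\by_0$, has a unique solution $\by\in H^1(0,T;X)$. Moreover, $\cE(\by)$ is absolutely continuous, with derivative $(\ell-\by',\by')_X$.

\begin{theorem}\label{TA}
Assume \textup{(A2)} and \textup{(A3)}. Let $T\le T_0$ and $\bu\in W^{1,1}(0,T;\V)$, with
\[
\|\bph_0\|_{\cH^1}+\|\bu(0)\|_\V+\|\pt\bu\|_{L^1(0,T;\V)}\le M .
\]
Then the Cahn--Hilliard subsystem \eqref{CH} has a unique solution. With constants $C=C(M,T_0,\mm)$, the following hold.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $\bph\in C([0,T];\cH^1)$, the function $E_{\rm free}(\bph)$ is absolutely continuous, and
\begin{equation}\label{A-energy}
\tfrac{d}{dt}E_{\rm free}(\bph)+a_L(\bmu,\bmu)=\langle B(\bph,\bu),\bmu\rangle .
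\end{equation}
\item Two such solutions with the same $\mm$ satisfy, for $t_1<t_2$,
\begin{equation}\label{A-stab}
\sup_{[t_1,t_2]}\|\wt\bph\|_*+\|\wt\bph\|_{L^2(t_1,t_2;\cH^1)}\le C\Big(\|\wt\bph(t_1)\|_*+\int_{t_1}^{t_2}\|\wt\bu\|_\Y\Big).
\end{equation}
\item The time derivative satisfies
\begin{gather}
\operatorname*{ess\,sup}_{0<t<T}\,t\|\pt\bph\|_*^2+\int_0^T\big(\|\pt\bph\|_*^2+t\|\pt\bph\|_{\cH^1}^2\big)\,dt\le C,\label{A-time1}\\
\Big(\int_0^T\|\pt\bph\|_\sharp^{4/3}\Big)^{3/4}\le CT^{1/20},\qquad\int_0^T\|\pt\bph\|_{\cL^4}\le C.\label{A-time2}
\end{gather}
Under \textup{(A4)}, $\pt\bph\in L^\infty(0,T;X)\cap L^2(0,T;\cH^1)$.
\item For almost every $t$, we have $\bmu(t)\in\cL^\infty$, the statements of Theorem~\ref{T1}\textup{(ii)} hold with $\bu$ in place of $\bv$, and
\begin{align}
\|\bmu\|_{\cH^1}&\le C(1+\|\pt\bph\|_*),\label{A-mu1}\\
\|\bmu\|_{H^2(\Omega)\times H^{2-s}(\Gamma)}&\le C\big(1+\|\pt\bph\|+\|\nabla\varphi\|_{L^3(\Omega)}+\|\psi\|_{H^2(\Gamma)}\big).\label{A-mu2}
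\end{align}
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{\itshape The mass constraint.}
Write $\cK_{\bc}=\{\bz\in\cK:\Pi\bz=\bc\}$. We claim that there is a ball $\mathcal B\subset\cZ$ around $\mm$ such that every $\bc\in\mathcal B$ admits some $\bz_{\bc}\in\cK_{\bc}$ with $\Phi(\bz_{\bc})\le C$.

For $L<\infty$, take $\bz_{\bc}=\bc$. For $L=\infty$, extend $c_\Gamma$ to a locally constant function near $\Gamma$. With $\vartheta_\varepsilon$ as in Lemma~\ref{L-int}, take $\bz_{\bc}=(\vartheta_\varepsilon c_\Gamma+(1-\vartheta_\varepsilon)c',c_\Gamma)$, where the constant $c'$ is chosen so that the bulk mean is $c$. Since $c'\to c$ as $\varepsilon\to0$ and $\|\mm\|_{\cL^\infty}<1$, a small fixed $\varepsilon$ works for all $\bc$ near $\mm$.

Suppose that $\bph$ minimizes $\Phi-(\bet,\cdot)$ on $\cK_{\mm}$. The convex function $\bc\mapsto\inf_{\cK_{\bc}}(\Phi-(\bet,\cdot))$ is finite near $\mm$, so it has a subgradient $\bc_*\in\cZ$ at $\mm$. This means that
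\begin{equation}\label{mult}
\bet+\bc_*\in\partial\Phi(\bph).
\end{equation}
Next, let $\bph\in\cK_{\mm}$ and $\bet\in\partial\Phi(\bph)$. For all $\bc\in\mathcal B$,
\[
(\Pi\bet,\bc-\mm)+(\bet-\Pi\bet,\bz_{\bc}-\bph)=(\bet,\bz_{\bc}-\bph)\le\Phi(\bz_{\bc})\le C .
\]
Taking the supremum over $\bc$ gives
\begin{equation}\label{mean}
\|\Pi\bet\|\le C(1+\|\bet-\Pi\bet\|).
\end{equation}

\noindent\textbf{\itshape Reformulation.}
Let $C_1$ be a Lipschitz constant of $f_1$ and $g_1$. By \eqref{int}, there is $\lambda>0$ such that
\[
a_K(\by,\by)-C_1\|\by\|^2+\lambda\|\by\|_*^2\ge\tfrac12\|\by\|_{\cH^1}^2\qquad\forall\by\in\cH^1\cap\ker\Pi .
\]
On $X$, define $\cE(\by)=E_{\rm free}(\mm+\by)+\frac\lambda2\|\by\|_*^2$ if $\mm+\by\in\cK_{\mm}$, and $\cE(\by)=+\infty$ otherwise. Its sublevel sets are bounded in $\cH^1$, so $\cE$ is lower semicontinuous. Moreover, $\cE-\frac14\|\cdot\|_{\cH^1}^2$ is convex on the domain of $\cE$. Hence
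\begin{equation}\label{mono}
(\xi_1-\xi_2,\by_1-\by_2)_*\ge\tfrac12\|\by_1-\by_2\|_{\cH^1}^2\qquad\text{for }\xi_i\in\partial\cE(\by_i).
\end{equation}

Let $\bph=\mm+\by\in\cK_{\mm}$ and $\xi\in X$. Then $\xi+\lambda\by\in\partial\cE(\by)$ if and only if $\bph$ minimizes $\Phi-(\fS\xi-\pi(\bph),\cdot)$ on $\cK_{\mm}$. Indeed, both functionals are convex, and both conditions amount to the same inequality for one-sided directional derivatives. By \eqref{mult}, it follows that \eqref{CH} is equivalent, at almost every time, to
\begin{equation}\label{flow}
\by'+\partial\cE(\by)\ni\lambda\by+B(\mm+\by,\bu).
\end{equation}
The term $\Pi\bmu$ is treated in the last step.

\smallskip\noindent\textbf{\itshape Existence and uniqueness.}
By \eqref{B}, the right-hand side of \eqref{flow} is Lipschitz continuous from $\cH^1\cap\ker\Pi$ to $X$. Evaluate it at a given $\bz\in L^2(0,T_1;\cH^1\cap\ker\Pi)$, and solve for $\by$. By \eqref{mono}, differences satisfy
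\[
\tfrac{d}{dt}\|\wt\by\|_*^2+\|\wt\by\|_{\cH^1}^2\le C\|\wt\bz\|_{\cH^1}\|\wt\by\|_*,
\]
so that $\|\wt\by\|_{L^2(0,T_1;\cH^1)}\le CT_1^{1/2}\|\wt\bz\|_{L^2(0,T_1;\cH^1)}$. We thus have a contraction for some $T_1=T_1(M)$. Finitely many steps cover $[0,T]$.

The chain rule gives \eqref{A-energy}. Since $\|B(\bph,\bu)\|_*\le C$, this bounds $\pt\bph$ in $L^2(0,T;X)$. The function $\bph$ is weakly continuous in $\cH^1$. Continuity of the energy and of the potential terms makes it strongly continuous.

For two solutions, \eqref{mono} and \eqref{B} give
\[
\tfrac{d}{dt}\|\wt\bph\|_*^2+\|\wt\bph\|_{\cH^1}^2\le C\big(\|\wt\bph\|_{\cH^1}+\|\wt\bu\|_\Y\big)\|\wt\bph\|_* .
\]
Young's and Gronwall's inequalities yield \eqref{A-stab}.

\smallskip\noindent\textbf{\itshape Regularity in time.}
Let $t_1$ be a point at which $\bph$ is differentiable in $X$. Apply \eqref{A-stab} to $\bph(\cdot+h)$ and $\bph$, divide by $h$, and let $h\to0$. This gives
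\[
\|\pt\bph\|_{L^\infty(t_1,T;X)}^2+\|\pt\bph\|_{L^2(t_1,T;\cH^1)}^2\le C\big(1+\|\pt\bph(t_1)\|_*^2\big).
\]
Integrating with respect to $t_1$ proves \eqref{A-time1}. By \eqref{int}, there is therefore a function $\kappa$, bounded in $L^2(0,T)$, with
\[
\|\pt\bph\|_\sharp\le t^{-1/5}\kappa(t),\qquad\|\pt\bph\|_{\cL^4}\le t^{-11/24}\kappa(t).
\]
H\"older's inequality gives \eqref{A-time2}.

Under (A4), $\partial\cE(\by(0))$ contains $\xi_0=A\bmu_0+\lambda\by(0)$. By \eqref{mono},
\[
\|\by(h)-\by(0)\|_*\le\int_0^h\|\lambda\by+B(\bph,\bu)-\xi_0\|_*\le C(1+\|\xi_0\|_*)\,h .
\]
So the difference quotient argument also works with $t_1=0$.

\smallskip\noindent\textbf{\itshape The chemical potentials.}
For almost every $t$, choose $\Pi\bmu(t)$ according to \eqref{mult}. Then \eqref{mu} and \eqref{mean} give \eqref{A-mu1}. Since $\pt\bph(t)\in\cL^2$, Lemma~\ref{L-ell} and \eqref{mu} give
\[
\bmu(t)\in\cZ+\cH^2+\cW^{1,4}\subset\cL^\infty .
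\]
By Lemma~\ref{L-sep}, $\bph(t)\in\cW^2_K$ is separated from $\pm1$, and $\bmu(t)$ is given by the formulas in \eqref{bulk-phi} and \eqref{bd-psi}. In particular, $\bmu$ is uniquely determined and measurable in $t$.

Finally, $B(\bph,\bu)=-(\bu\cdot\nabla\varphi,\dv_\Gamma(\psi\bu))$, where
\[
\|\bu\cdot\nabla\varphi\|_{L^2(\Omega)}\le C\|\nabla\varphi\|_{L^3(\Omega)},\qquad\|\dv_\Gamma(\psi\bu)\|_{H^{-s}(\Gamma)}\le C\|\psi\|_{H^2(\Gamma)}.
\]
In case (I), the second bound holds because $\dv_\Gamma(\psi\bu)=\bu\cdot\nG\psi$. In case (S), it holds because $H^2(\Gamma)$ acts by multiplication on $H^{1/2}(\Gamma)$. Lemma~\ref{L-ell}(i) now yields \eqref{A-mu2} and the remaining equations.
\end{proof}

\end{document}
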